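\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{fact}{Fact}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\title{Non-abelian pseudomeasures and a local-global principle\\ for the logarithmic congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

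\begin{document}
\maketitle

\begin{abstract}
Ritter and Weiss showed that abelian pseudomeasures combine to a non-abelian one if they satisfy congruences in degree $l$ and a certain logarithm is integral. We determine when the second hypothesis can be dropped, and what must replace it otherwise. For every number field, every prime $l$ and every compatible system of abelian units, the obstruction to integrality is a sum of local terms at the primes not dividing $l$. Hence congruences for cyclic extensions of degree at most $d$ suffice, where $d$ is read off from the tame ramification. For extensions unramified outside $l$ one has $d=l$. Whenever $d>l$ the bound is best possible.
\end{abstract}

Let $l$ be a prime number, $k$ a number field and $\cG$ the Galois group of the maximal $l$-extension $k(l)$ of $k$. What one can construct of an $l$-adic $L$-function over $k$ is usually its abelian part. This consists of an element $f_U$ of a group ring of $U\ab$ for each open subgroup $U$ of $\cG$, compatibly with induction of characters. If the $f_U$ are units, we call $f$ an \emph{abelian system} (see \S1). Serre's pseudomeasures over a totally real field with $\mu=0$ give such a system. So does the ratio of the two sides of a Tamagawa number conjecture, once its abelian cases are granted.

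Now let $K/k$ be a Galois $l$-extension with non-abelian group $G$. One would like $f$ to be, on the characters of $G$, the determinant of a single unit of the group ring of $G$. That unit is the non-abelian pseudomeasure. For Serre's system and odd $l$, the main theorem of Ritter and Weiss [RW, \S3] gives its existence under two hypotheses. The first is the integrality of the \emph{logarithmic pseudomeasure} $t_f$. The second concerns the subquotients with an abelian subgroup of index $l$, and amounts to the case $|Q|=l$ of the \emph{torsion congruence}
\begin{equation}\tag{C}
f_V\equiv\Psi\ver(f_{V'})\mod \tr_Q .
\end{equation}
Here $V\lhd U$ has cyclic quotient $Q\ne1$, and $V'/V$ is the subgroup of order $l$ of $Q$. Further, $\ver$ is the transfer, $\Psi$ is the Frobenius map on coefficients, and the modulus is the ideal of $Q$-traces. We write $(\mathrm C_d)$ for the validity of (C) whenever $|Q|\le d$.

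Later work replaced the first hypothesis by further congruences. These are Kato's for metacyclic groups [Kt] and, in general, the M\"obius--Wall congruences of [RWm] or the congruences of Kakde [Ka]. They involve all subgroups of $G$, and their moduli grow with $G$. Both [RWm] and [Ka] verify them for Serre's system, and so prove the main conjecture when $\mu=0$. Johnston and Nickel [JN] remove $\mu=0$ when the Sylow $l$-subgroup is abelian. For other $L$-functions the case $|Q|=l$ is the most accessible one; see [Bo].

We show that most of these further congruences are automatic, because an abelian system lives on all of $\cG$ and not only on $G$. Let $K/k$ be finite. For a prime $v\nmid l$ of $k$ let $q_v$ be its norm, $e_v$ its ramification index in $K$, and $d_v$ the order of $q_v$ in $(\Z/e_v)^\times$. Thus $d_v=1$ precisely when the decomposition group at $v$ is abelian. Put
\[ d(K/k)=\max\bigl(l,\ \max_{v\nmid l}d_v\bigr). \]

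\begin{theorem}
Let $K/k$ be a finite Galois $l$-extension with group $G$, and let $d=d(K/k)$.
\begin{enumerate}
\item Every abelian system on $\cG$ that satisfies $(\mathrm C_d)$ is a determinant on $G$.
\item If $d>l$, some abelian system on $\cG$ satisfies $(\mathrm C_{d/l})$ and is not a determinant on $G$.
\end{enumerate}
\end{theorem}

So the logarithmic hypothesis can be omitted, for all abelian systems, if and only if $d(K/k)=l$. This includes every extension unramified outside $l$, however complicated its group. The reason is a local-global principle for $t_f$, which we view as a linear form on class functions.

\begin{theorem}
Let $f$ be an abelian system on $\cG$. Modulo integral linear forms, $t_f$ is a sum of local terms $t_{f,v}$ supported on the decomposition groups at the primes $v\nmid l$, and $t_{f,v}$ vanishes on functions that factor through an abelian quotient. In particular, if all $d_v$ equal $1$, then $t_f$ is integral on $G$, with no congruence assumed.
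\end{theorem}

These theorems are criteria: they prove no congruence for a particular $L$-function. For Serre's system the existence of the pseudomeasure is already known by [RWm, Ka]. What is new is the reduction, which holds for any system, any $k$ and any $l$. Its hypothesis involves $l$-extensions of $k$ outside $K$, and \S6 shows that this cannot be avoided.

The paper is arranged as follows. After the preliminaries of \S1, we treat in \S2 the $l$-groups that are abelian-by-cyclic. The methods there are those of Wall, Oliver and Taylor as developed in [RW, RWm]. Section 3 turns the integrality of $t_f$ into the problem of separating conjugacy classes by monomial traces modulo $l$, and \S4 solves this problem by class field theory. The argument resembles the way curves on a surface are told apart by the homology of finite covers. Theorem B and the first half of Theorem A are proved in \S5, and the second half in \S6. An appendix returns to the setting of [RW], passes to arbitrary Galois groups, and draws the consequence for the equivariant Tamagawa number conjecture. The idea of enlarging the Galois group to remove an obstruction occurs in [FK, \S2.3] for $SK_1$. For abelian extensions it occurs in [DKS], following Bullach, Burns, Daoud and Seo.

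\section{\sc Notation and basic results}

The coefficient ring $\fo$ is one of the following.
\begin{itemize}
\item The ring of integers of a finite unramified extension of $\Q_l$, with its Frobenius automorphism $\Psi$.
\item For odd $l$ and $\Gamma\simeq\Z_l$, the completion $\Lambda_\wedge\Gamma$ of the localization of $\Z_l[[\Gamma]]$ at $(l)$, with $\Psi(\gamma)=\gamma^l$ for $\gamma\in\Gamma$.
\end{itemize}
In both cases $\fo$ is a complete discrete valuation ring with prime element $l$, and $\Psi(a)\equiv a^l \bmod l$. We put $\fo^{\rm c}=\Z_l[\mu_{l^\infty}]\otimes_{\Z_l}\fo$ and let $\Psi$ act on the second factor.

Subgroups of profinite groups are closed, and $\gen{\dots}$ denotes topological generation. For a profinite group $P$, let $R(P)$ be the ring of virtual characters with open kernel. Let $C(P)$ be the ring of locally constant class functions $P\to\Z_l$. On both, $(\psi\alpha)(g)=\alpha(g^l)$. A function on $P$ is \emph{abelian} if it factors through $P\ab$.

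\begin{definition}
An abelian system on a finite $l$-group $P$ is a homomorphism $f:R(P)\to(\fo^{\rm c})^\times$ with the following property. For each $U\le P$ there is $f_U\in\fo[U\ab]^\times$ such that $f(\ind_U^P\chi)=\chi(f_U)$ for all linear characters $\chi$ of $U$. An abelian system on a pro-$l$ group is a homomorphism which has this property on every finite quotient.
\end{definition}

Irreducible characters of $l$-groups are monomial. So $f$ is determined by the $f_U$ and is Galois equivariant. It restricts to open subgroups by $f|U=f\circ\ind_U^P$, and hence gives a system on each finite subquotient $W$. We say that $f$ is \emph{a determinant on $W$} if this system is $\Det y$ for some $y\in\fo[W]^\times$. Units lift along surjections of group rings of finite groups.

Congruence (C) is read in the ring $\fo[V\ab]^Q$, modulo the ideal $\tr_Q\fo[V\ab]$. For a pro-$l$ group it is required in each finite quotient. Both sides are units, so the systems satisfying $(\mathrm C_d)$ form a group.

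If $V$ has index $l$ in $U$, then $f(\ind_V^P1)=\prod_\chi\chi(f_U)$, with $\chi$ running over the characters of $U/V$. By induction, $f(\chi)\equiv f(1)^{\chi(1)}$ modulo the maximal ideal of $\fo^{\rm c}$, for every $\chi$. We may therefore define, as in [RW, \S2],
\[ t_f(\chi)=\frac1l\log\frac{f(\chi)^l}{\Psi f(\psi\chi)} . \]
By linearity and Galois equivariance this yields a $\Z_l$-linear map $t_f:C(P)\to\fo[1/l]$. We call it \emph{integral} if its values lie in $\fo$.

\begin{fact}
Let $P$ be a finite $l$-group. Then $t_{\Det y}$ is integral for all $y\in\fo[P]^\times$. Every $\Z_l$-linear map $C(P)\to\fo$ that vanishes on the abelian functions equals $t_{\Det y}$ for some unit $y$ with image $1$ in $\fo[P\ab]$.
\end{fact}

For the first kind of $\fo$ see [Ol, Theorems 6.2, 6.6 and 7.3]. For the second see [RW3, Proposition 11], applied to $P\times\Gamma$; compare [RW, Proposition 2.2]. In particular $t_{f|U}$ is integral on the abelian functions of $U$.

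Dividing $f$ by the determinant of the scalar $f(1)$ changes each $t_{f|U}$ by an integral map. \emph{So, in questions of integrality, we assume $f(1)=1$.} Then $x_f=\log f$ is defined on $C(P)$, and
\[ t_f=x_f-\tfrac1l\Psi x_f\psi,\qquad x_{f|U}=x_f\circ\ind_U^P. \]
Consequently, for $\beta,\gamma\in C(U)$,
\begin{equation}\label{ind}
t_f(\ind\beta)=t_{f|U}(\beta)-\tfrac1l\Psi x_f(\psi\ind\beta-\ind\psi\beta),
\qquad x_f(\ind\gamma)=t_{f|U}(\gamma)\ \text{ if }\psi\gamma=0 .
\end{equation}

We write $D_w$ and $I_w$ for the decomposition and inertia groups in $\cG$ of a place $w$ of $k(l)$. For a place $v$ of $k$ we fix some $w|v$ and put $D_v=D_w$. A place is \emph{tame} if it does not divide $l$. This includes the archimedean places, for which $I_w=D_w$. For a finite tame $w|v$ the group $I_w$ is procyclic and $D_w/I_w\simeq\Z_l$. A Frobenius element acts on $I_w$ by the $q_v$-th power.

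\begin{fact}
Let $U\le\cG$ be open with fixed field $F$, and let $w_1,\dots,w_r$ lie over distinct places of $F$. Let $B$ be a finite abelian $l$-group, and suppose that $B$ has exponent $l$ or that all $w_i$ are tame. Then any homomorphisms $U\cap D_{w_i}\to B$ are the restrictions of one homomorphism $\rho:U\to B$. Given a set of primes of $F$ of density $1$, we can take $\rho$ unramified outside this set, the $w_i$ and the places above $l\infty$. Moreover, $D_v$ is the Galois group of the maximal $l$-extension of $k_v$.
\end{fact}

This is the theorem of Grunwald and Wang; see [NSW, IX, \S\S2 and 4]. The special case does not interfere. Wang's exceptional class does not occur for exponent $l$, and it is locally trivial at every place not dividing $2$.

\begin{fact}
Let $\mathcal B_U\le U\ab$ be the image of the id\`eles of $F$ all of whose components are $l$-power roots of unity. If $x\in U\ab$ has finite order, then $x^2\in\mathcal B_U$. If $x^2=1$, then $x\in\mathcal B_U$.
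\end{fact}

Indeed, let $x^n=1$ with $n$ a power of $l$. The connected component of the id\`ele class group is divisible [AT, IX], so $x$ comes from an id\`ele $a$ with $a^n\in F^\times$. Then $a^n$ is everywhere locally an $n$-th power. By [AT, X] it is an $n$-th power in $F$ if $l$ is odd or $n=2$, and an $(n/2)$-th power otherwise.

\section{\sc The torsion congruences}

In this section $P$ is a finite $l$-group. The first lemma is due to Wall for $|Q|=l$, and to Ritter and Weiss [RWm] in general for odd $l$. We include a proof along their lines which also covers $l=2$.

\begin{lemma}\label{wall}
For $y\in\fo[P]^\times$ the system $\Det y$ satisfies all congruences {\rm(C)}.
\end{lemma}

\begin{proof}
Write $y=\sum y_gg$. For $B\le P$ let $\fS_B$ be the group of permutations of $P$ that commute with left multiplication by $B$. Let $x$ run over representatives of $B\backslash P$. For $\sigma\in\fS_B$ write $\sigma(x)=b_xx'$, with $b_x\in B$ and $x'$ a representative. Let $s_B(\sigma)$ be the sign of $x\mapsto x'$, and put
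\[ \delta_B(\sigma)=\prod_xb_x\in B\ab,\qquad c_B(\sigma)=\prod_xy_{x^{-1}\sigma(x)} . \]
None of these depends on the representatives. Now $(\Det y)_B$ is the determinant of right multiplication by $y$ on $\fo[B\ab]\otimes_{\fo[B]}\fo[P]$. The Leibniz formula gives $(\Det y)_B=\sum_{\sigma\in\fS_B}s_B(\sigma)c_B(\sigma)\delta_B(\sigma)$. For $A\le B$ we have, on $\fS_B$,
\[ c_A=c_B^{[B:A]},\qquad \delta_A=\ver\delta_B,\qquad s_A=s_B^{[B:A]}\cdot\mathrm{sign}(\delta_B\text{ on }A\backslash B). \]
The last two formulas compare homomorphisms on the wreath product $\fS_B$, and are clear on its factors $B$ and on the symmetric group.

Hence $(\Det y)_V-\Psi\ver(\Det y)_{V'}=\sum_{\sigma\in\fS_V}a(\sigma)\delta_V(\sigma)$, where $a=s_Vc_V-s_{V'}\Psi c_{V'}$ on $\fS_{V'}$ and $a=s_Vc_V$ elsewhere. The group $Q$ acts on $\fS_V$ by conjugation with left multiplications. The function $a$ is invariant and $\delta_V$ is equivariant. So the sum is a trace if each $a(\sigma)$ is divisible by the order of the stabilizer of $\sigma$.

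Let this stabilizer be $B/V$, of order $l^j>1$. Then $\sigma\in\fS_B\subset\fS_{V'}$, and
\[ c_V=c_B^{l^j}\equiv(\Psi c_B)^{l^{j-1}}=\Psi c_{V'}\mod l^j . \]
For odd $l$ we have $s_V=s_B=s_{V'}$. For $l^j=2$ signs do not matter. For $l=2$ and $j\ge2$, each of $s_V,s_{V'}$ is $-1$ exactly when $\delta_B(\sigma)$ generates $B/V$.
\end{proof}

The next proposition is the theorem of [RW] in our setting.

\begin{proposition}\label{tors}
If $f$ satisfies $(\mathrm C_l)$ and $t_f$ is integral, then $f$ is a determinant on $P$.
\end{proposition}

\begin{proof}
By Lemma \ref{wall} and Fact 1 we may divide $f$ by determinants. We first achieve $f_P=1$, and then also $t_f=0$. Now $x_f(\alpha)=l^{-j}\Psi^jx_f(\psi^j\alpha)$ for all $j$. For large $j$ the function $\psi^j\alpha$ is constant, so $x_f=0$. Thus all values of $f$ are $l$-power roots of unity.

It suffices to show that $f_U=1$ implies $f_V=1$ when $[U:V]=l$. By (C), the coefficient $c$ of the identity element in $f_V$ is $\equiv1\bmod l$. It is the average of the roots of unity $\chi(f_V)$. It lies in $\fo\cap\Z[\mu_{l^\infty},1/l]=\Z$ and is not $0$, so all $\chi(f_V)$ are equal. Their common value is $f(\ind_V^P1)=1$.
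\end{proof}

\begin{proposition}\label{cyc}
Let $P$ have an abelian normal subgroup $A$ with $P/A$ cyclic of order at most $d$, where $d\ge l$. If $f$ satisfies $(\mathrm C_d)$, then $f$ is a determinant on $P$.
\end{proposition}

\begin{proof}
We use induction on $|P|$, and may suppose that $P$ is non-abelian. Take a central $z\in[P,P]\le A$ of order $l$. By induction and Lemma \ref{wall} we may assume that $f$ is trivial on $P/\gen z$. Every $\psi\alpha$ factors through $P/\gen z$, so $t_f=x_f$. By Proposition \ref{tors} it suffices to show that $x_f$ is integral.

Let $g\in P$, and put $V=\gen gA$, $U=C_P(g)V$ and $Q=U/V$. As $[V,V]=\{[g,a]:a\in A\}$, the conjugacy class of $g$ in $V$ is $g[V,V]$. Its indicator function induces to $|Q|$ times the indicator function of the class of $g$ in $P$. So we must show that $|Q|$ divides the coefficient of $g$ in $\log f_V$. Since $Q$ fixes $g$ in $V\ab$, it is enough to prove $\log f_V\in\tr_Q\fo[V\ab]$.

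The element $u=f_V-1$ lies in $J=(1-z)\fo[V\ab]$, and we may assume $J\ne0$. It is a $Q$-trace. This is clear if $Q=1$. Otherwise it follows from (C), because $\ver z=z^l=1$ gives $\ver f_{V'}=1$. The quotient $\fo[V\ab]/J$ is a permutation lattice, so its $\hat H^{-1}(Q,-)$ vanishes. Therefore $u=\tr_Qr$ with $r\in J$.

Now $J$ is a module over the $\fo$-free ring $\bar\Lambda=\fo[V\ab]/(1+z+\dots+z^{l-1})$, in which $l$ divides $(1-z)^{l-1}$. Hence $b=\sum_{n\ge1}(-u)^{n-1}/n$ converges in $\bar\Lambda$, and it is $Q$-invariant. We obtain $\log f_V=bu=\tr_Q(br)$.
\end{proof}

\noindent{\sc Remark.} By Lemma \ref{wall} and Proposition \ref{cyc}, the hypothesis $(\mathrm C_d)$ has an equivalent form for $d\ge l$. It says that $f$ is a determinant on every finite subquotient having an abelian normal subgroup with cyclic quotient of order at most $d$.

\section{\sc Monomial class functions}

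In this section $P$ is any pro-$l$ group. Let $\cM(P)\subset C(P)$ be the $\Z_l$-span of the functions $\ind_U^P\beta$, with $U$ open and $\beta\in C(U)$ abelian. By Mackey's formulas $\cM(P)$ is a ring, and $\cM$ is preserved by restriction and induction. The quotient $C(P)/\cM(P)$ is a torsion group, as one sees by inducing from the cyclic subgroups of finite quotients.

Call $g,g'\in P$ \emph{inseparable} if $\alpha(g)\equiv\alpha(g')\bmod l$ for all $\alpha\in\cM(P)$.

\begin{lemma}\label{sw}
If $\varphi\in C(P)$ takes equal values at inseparable elements, then $\varphi\in\cM(P)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cM(P)$ and $c\in\Z_l$. The ring $\Z_l[\alpha]$ is a finite $\Z_l$-module, so it contains the limit of $1-(\alpha-c)^{(l-1)l^n}$. This limit is the indicator function of the set where $\alpha\equiv c\bmod l$. These sets generate a Boolean algebra, all of whose members have their indicator functions in $\cM(P)$. By compactness, each level set of $\varphi$ is a member.
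\end{proof}

\begin{lemma}\label{neck}
We have $\psi\cM(P)\subset\cM(P)$, and $t_f(\cM(P))\subset\fo$ for every abelian system $f$ on $P$.
\end{lemma}

\begin{proof}
Let $\beta\in C(U)$ be abelian. For $x\in X=P/U$ let $\beta_x$ be the conjugate of $\beta$ on the stabilizer of $x$. Then
\[ (\psi\ind\beta-\ind\psi\beta)(g)=\sum_{g^lx=x\ne gx}\beta_x(g^l). \]
Consider the $l$-tuples $c=(x_0,\dots,x_{l-1})$ of distinct points of $X$, taken up to rotation. The stabilizer $U_c$ of $c$ rotates the tuple through a homomorphism $r_c:U_c\to\Z/l$. Define $\gamma_c$ on $U_c$ by $\gamma_c(g)=\beta_{x_0}(g^l)$ if $r_c(g)=1$, and $\gamma_c(g)=0$ otherwise. This does not depend on the choice of $x_0$ in $c$. If $r_c(g)=1$, then $g^l$ is the transfer of $g$ to $\ker r_c$. So $\gamma_c$ is abelian, and clearly $\psi\gamma_c=0$.

Each $l$-cycle of $g$ on $X$ gives exactly one $c$ with $g\in U_c$ and $r_c(g)=1$. Summing over the $P$-orbits of tuples, we get
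\[ \psi\ind\beta-\ind\psi\beta=l\sum_c\ind_{U_c}^P\gamma_c . \]
This proves the first claim. By \eqref{ind}, it also gives $t_f(\ind\beta)=t_{f|U}(\beta)-\sum_c\Psi t_{f|U_c}(\gamma_c)\in\fo$.
\end{proof}

Write $g\approx g'$ if, for every open normal subgroup $N$, of index $n$ say, the elements $g^n$ and $g'^n$ have the same image in $N\ab\otimes_\Z\Q$. This has three immediate consequences.
\begin{itemize}
\item[(a)] $g^{-1}g'$ has finite order in $U\ab$, for every open $U\supset\gen{g,g'}$.
\item[(b)] $g^j\approx g'^j$ for all $j$.
\item[(c)] $sgs^{-1}\approx g$ for all $s\in\gen{g,g'}$, since $g$ and $g'$ both fix the common image.
\end{itemize}

\begin{lemma}\label{up}
If $g$ and $g'$ are inseparable, then $g\approx sg's^{-1}$ for some $s\in P$.
\end{lemma}

\begin{proof}
The elements $s$ that work for a given $N$ form a closed set, which shrinks with $N$. So it suffices to treat one $N$. By Lemma \ref{neck} we may replace $g,g'$ by their $n$-th powers, and so assume that they lie in $N$. Let $u,u'$ be their images in $M=N\ab\otimes\Q$. Let $H,H'\supset N$ be the stabilizers of $u,u'$ in $P$, with $[H:N]\le[H':N]$, say.

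The natural map $\pi:M\to H\ab\otimes\Q$ is constant on $H$-orbits. It is injective on $M^H$, as the transfer shows. By inseparability, the formal sums $\sum_{s\in P/H}[s^{-1}gs]$ and $\sum_{s\in P/H}[s^{-1}g's]$ of elements of $H\ab$ are congruent modulo $l$. Mapping them to $H\ab\otimes\Q$ gives
\[ \sum_{m\in Pu}[\pi m]\ \equiv\ \frac{[H':N]}{[H:N]}\sum_{m\in Pu'}[\pi m]\mod l . \]
Only the $H$-fixed $m$ contribute modulo $l$. So $[\pi u]$ has coefficient $1$ on the left. On the right it has coefficient $0$ unless $u\in Pu'$.
\end{proof}

\section{\sc Conjugacy classes in the Galois group}

We return to $P=\cG$. An element is \emph{inertial} if it is not $1$ and lies in $I_w$ for some tame $w$. An inertial element of an open subgroup $U$ has finite order in $U\ab$. We write $\Phi(Z)$ for the Frattini subgroup of $Z$.

\begin{lemma}\label{indep}
Let $Z\le\cG$, let $w_1,\dots,w_r$ be pairwise non-conjugate under $Z$, and put $Z_i=Z\cap D_{w_i}$.
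\begin{enumerate}
\item The map $\prod Z_i/\Phi(Z_i)\to Z/\Phi(Z)$ is injective. If the $w_i$ are tame, so is $\prod Z_i\ab\to Z\ab$.
\item If $w$ is tame and $1\ne g\in D_w$, then the centralizer of $g$ lies in $D_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let characters of the $Z_i$ be given. For a small enough open $U\supset Z$ they extend to the groups $U\cap D_{w_i}$, and the $w_i$ are non-conjugate under $U$. So 1.\ is the dual of Fact 2. For 2., let $s$ commute with $g$. Then $g$ fixes both $w$ and $sw$, and 1.\ with $Z=\gen g$ forces $sw=w$.
\end{proof}

\begin{lemma}\label{noin}
If $g\approx g'$ and $Z=\gen{g,g'}$ contains no inertial element, then $g=g'$.
\end{lemma}

\begin{proof}
Let $\chi$ be a linear character of $Z$ of finite order. Extend it to an open subgroup $U$, with fixed field $F$. We claim that $\chi$ kills $\mathcal B_{U'}$ for every small enough open $U'$ with $Z\le U'\le U$. Let $F'$ be the fixed field of $U'$. We must show that each local component of $\chi|U'$ is trivial on the $l$-power roots of unity of $F'_w$.

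\emph{Tame places.} As $\chi$ ramifies at finitely many places of $F$, the inertial elements $\tau\in U$ with $\chi(\tau)\neq1$ form a closed set. This set misses $Z$, so it misses $U'$ for small $U'$. Then $\chi|U'$ is unramified at all tame places.

\emph{Places $w|v|l$.} We may assume $\mu_l\subset k_v$, since otherwise $F'_w$ has no non-trivial $l$-power roots of unity. Let $H_w$ be the kernel of the action of $D_w$ on $\mu_{l^\infty}$. An open subgroup of $D_w$ of index $j$ needs $j[k_v:\Q_l]+2\ge3$ generators. In particular $H_w$ is not finitely generated. On the other hand, $Z\cap D_w$ is generated by two elements, by Lemma \ref{indep}.

It follows that $Z\cap H_w$ has infinite index in $H_w$. For otherwise $Z\cap D_w$ would be either open in $D_w$ or commensurable with $H_w$, according as its image in $\Z_l^\times$ is open or finite.

The index $i_w=[U\cap H_w:U'\cap H_w]$ is a locally constant function of $w$ on the compact space of places above $v$. It increases to infinity at each point as $U'$ shrinks to $Z$. So for small $U'$ all $i_w$ are divisible by the order of $\chi$. Now $i_w$ is the degree of $F'_w$ over $F'_w\cap F_w(\mu_{l^\infty})$. Hence the norm to $F_w$ of an $l$-power root of unity in $F'_w$ is an $i_w$-th power, and $\chi$ kills it. This proves the claim.

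Let $x$ be the image of $g^{-1}g'$ in $Z\ab$. By (a), Fact 3 and the claim, $\chi(x^2)=1$ for all $\chi$, so $x^2=1$. The second part of Fact 3 now gives $x=1$ in the same way. Thus $Z/\Phi(Z)$ is cyclic. So $Z$ is abelian and $g=g'$.
\end{proof}

\begin{proposition}\label{sep}
Let $g,g'\in\cG$ be inseparable. If $g$ lies in no tame decomposition group, then $g$ and $g'$ are conjugate.
\end{proposition}

\begin{proof}
By Lemma \ref{up} we may assume $g\approx g'$. Suppose that $g\ne g'$. By Lemma \ref{indep}, no element $\ne1$ of $\gen g$ lies in a tame decomposition group or commutes with an inertial element. Lemma \ref{noin} gives $g\not\approx1$. So some power $h$ of $g$ lies in an open normal subgroup $N$ and has infinite order in $N\ab$.

By Lemma \ref{noin}, $\gen{g,g'}$ contains an inertial element $s$. Put $h'=shs^{-1}$. Then $h'\ne h$, and $h'\approx h$ by (b) and (c). The group $Z=\gen{h,h'}$ lies in $N$. Its map to $N\ab\otimes\Q$ gives a surjection $\lambda:Z\to\Z_l$ with $\lambda(h)=1$, and $\lambda$ kills the inertial elements.

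By Lemma \ref{noin} again, $Z\cap I_w=\gen\tau\neq1$ for some tame $w$. The group $Z\cap D_w$ is $\gen\tau$ or $\gen\tau\rtimes\Z_l$. In the second case it would equal $Z$, by Lemma \ref{indep}, and would contain $h$. So $Z\cap D_w=\gen\tau$. The same holds at any other tame place whose inertia group meets $Z$ non-trivially. Any such place is $Z$-conjugate to $w$. For otherwise Lemma \ref{indep} shows that two inertial elements generate $Z$, contrary to $\lambda\ne0$.

Since $\gen\tau$ injects into $Z\ab$, every inertial element of $Z$ has a non-trivial image in $Z\ab$, and $\lambda$ kills this image. But $\gen{h,\tau h\tau^{-1}}$ has image $\gen h$ in $Z\ab$, on which $\lambda$ is injective. So this group contains no inertial element. By (c) and Lemma \ref{noin}, $h$ commutes with $\tau$. This is a contradiction.
\end{proof}

\section{\sc The logarithmic pseudomeasure is local}

\begin{lemma}\label{glob}
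Let $v$ be a tame place of $k$ and $\Sigma$ a finite set of other tame places. Let $\alpha_v\in\cM(D_v)$ satisfy $\alpha_v(1)=0$. Then there is $\alpha\in\cM(\cG)$ which restricts to $\alpha_v$ on $D_v$, vanishes on $D_{v'}$ for $v'\in\Sigma$, and is abelian on $D_{v'}$ for all tame $v'\ne v$.
\end{lemma}

\begin{proof}
Inducing the constant $1$ from a subgroup of index $l$ gives an abelian function. By induction on the index, $\cM(D_v)$ is therefore spanned by $1$ and the functions $\ind_E^{D_v}\beta$ with $\beta$ abelian and $\beta(1)=0$. So we may assume $\alpha_v=\ind_E^{D_v}(\beta\circ\rho_v)$, where $\rho_v$ maps $E$ to a finite abelian $l$-group $B$, and $\beta:B\to\Z_l$ has $\beta(1)=0$.

Choose an open $U\le\cG$ with $U\cap D_v=E$, and let $F$ be its fixed field. By Fact 2, $\rho_v$ extends to $\rho:U\to B$ with the following properties.
\begin{itemize}
\item It is trivial at the other places of $F$ above $v$, at those above $\Sigma$, and at those above the tame places that ramify in $F/k$.
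\item Any further finite tame place at which it ramifies has degree one over $k$.
\end{itemize}
Put $\alpha=\ind_U^{\cG}(\beta\circ\rho)$. By Mackey's formula, $\alpha|D_{v'}$ is a sum of induced functions, one for each place of $F$ above $v'$. Places where $\rho$ is trivial contribute $0$. Places of local degree one contribute an abelian function. So do places where both $F/k$ and $\rho$ are unramified.
\end{proof}

\begin{proposition}\label{lg}
Restriction induces an isomorphism
\[ C(\cG)/\cM(\cG)\ \xrightarrow{\ \simeq\ }\ \bigoplus_{v\ \mathrm{tame}}C(D_v)/\cM(D_v). \]
Moreover, each $\varphi_v\in C(D_v)$ extends to some $\varphi\in C(\cG)$ that is abelian on $D_{v'}$ for all tame $v'\neq v$.
\end{proposition}

\begin{proof}
Any $\varphi\in C(\cG)$ is abelian on almost all $D_v$, so the map is defined.

For the last assertion we may assume $\varphi_v(1)=0$. Choose $j$ with $l^j\varphi_v\in\cM(D_v)$, and extend $l^j\varphi_v$ to $\alpha$ by Lemma \ref{glob}. Let $\varphi$ be $l^{-j}\alpha$ where this is integral, and $0$ elsewhere. Then $\varphi$ is as required. In particular the map is surjective.

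Now let $\varphi$ restrict into $\cM(D_v)$ for all tame $v$. We subtract a constant and finitely many functions from Lemma \ref{glob}. We may then assume that $\varphi(1)=0$ and that $\varphi$ is abelian on every tame $D_v$. By Lemma \ref{sw} it suffices to show $\varphi(g)=\varphi(g')$ for inseparable $g,g'$. By Proposition \ref{sep} we may assume, after conjugation, that $g\in D_v$ and $g'\in D_{v'}$ with $v,v'$ tame.

If both lie in the commutator subgroups of these groups, then $\varphi(g)=0=\varphi(g')$. So suppose $g\ne1$ in $D_v\ab$. If $v'=v$ and $g'=g$ in $D_v\ab$, we are done. Otherwise there is an abelian $\alpha_v$ with $\alpha_v(g)=1$ and $\alpha_v(1)=0$, and with $\alpha_v(g')=0$ in case $v'=v$. Lemma \ref{glob} extends it to $\alpha\in\cM(\cG)$ with $\alpha(g)=1$ and $\alpha(g')=0$. This contradicts inseparability.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{neck}, $t_f$ induces a homomorphism $C(\cG)/\cM(\cG)\to\fo[1/l]/\fo$. By Proposition \ref{lg} there are unique homomorphisms $t_{f,v}:C(D_v)/\cM(D_v)\to\fo[1/l]/\fo$ such that
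\begin{equation}\label{sum}
t_f(\varphi)\equiv\sum_{v\ \mathrm{tame}}t_{f,v}(\varphi|D_v)\mod\fo\qquad\text{for all }\varphi\in C(\cG).
\end{equation}
Abelian functions lie in $\cM(D_v)$, so $t_{f,v}$ kills them. In particular the archimedean terms vanish.
\end{proof}

All this applies equally to an open subgroup $U$ of $\cG$, over its fixed field.

\begin{lemma}\label{comp}
If $U\supset D_v=D_w$, then $t_{f|U,w}=t_{f,v}$.
\end{lemma}

\begin{proof}
By induction we may assume $[\cG:U]=l$. Extend $\varphi_v\in C(D_w)$ to $\varphi\in C(U)$, abelian at all other tame places of the fixed field of $U$. Define $\gamma(g)=\varphi(g^l)$ for $g\notin U$, and $\gamma=0$ on $U$. Then $\psi\ind\varphi-\ind\psi\varphi=l\gamma$ and $\psi\gamma=0$. So \eqref{ind} gives
\[ t_f(\ind\varphi)=t_{f|U}(\varphi)-\Psi t_f(\gamma). \]
Let $D$ be a tame decomposition group. If $D\le U$, as is the case above $v$, then $\gamma|D=0$. Otherwise $\gamma|D$ is abelian, because $g^l$ is the transfer of $g\in D\setminus U$ to $D\cap U$. Hence $t_f(\gamma)\in\fo$ by \eqref{sum}. Modulo $\cM$, the function $\ind\varphi$ restricts to $\varphi_v$ at $v$ and to $0$ at the other tame places. The lemma now follows from \eqref{sum} for $\cG$ and for $U$.
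\end{proof}

\begin{proof}[Proof of Theorem A, part 1]
By Proposition \ref{tors} and \eqref{sum}, it suffices to show that $t_{f,v}$ kills every class function $\varphi_v$ on the image $G_v$ of $D=D_v=D_w$ in $G$. Here $v$ is finite and tame. We shall move $\varphi_v$ to a group covered by Proposition \ref{cyc}, in which no other place contributes.

The centralizer $A$ of the inertia group in $G_v$ is abelian and normal, and $Q=G_v/A$ is cyclic of order $d_v\le d$. Let $D'\le D$ be the preimage of $A$. We first choose a finite abelian quotient $\rho_w:D'\to B$ with the following property.
\begin{itemize}
\item[$(*)$] Let $g,g'\in D$ have the same image in $Q$, of order $j$. If $\rho_w(g^j)=\rho_w(g'^j)$, then $g$ and $g'$ are conjugate in $G_v$.
\end{itemize}
By compactness it is enough to check $(*)$ with the full abelianization of $D'$ in place of $B$. Put $D''=\gen gD'$. Then $g^j,g'^j$ are the transfers of $g,g'$ from $D''$ to $D'$, and this transfer is injective by local class field theory. So $g'\in g[D'',D'']$. The image of this coset in $G_v$ is the $A$-conjugacy class of $g$.

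Let $U,V\le\cG$ be the preimages of $G_v,A\le G$, with fixed fields $F,F'$. Then $U=DV$ and $D\cap V=D'$. By Fact 2, extend $\rho_w$ to $\rho:V\to B$. We require that $\rho$ be trivial at the tame places ramified in $F'/F$. We also require that any finite tame place other than $w$ at which $\rho$ ramifies be split in $F'/F$. Let $W$ be the quotient of $U$ by the intersection of the $U$-conjugates of $\ker\rho$.

The image of $V$ in $W$ is abelian, with quotient $Q$. By Proposition \ref{cyc} and Fact 1, $t_{f|U}$ is integral on $C(W)$. At each tame place of $F$ other than the one below $w$, the decomposition group in $W$ is cyclic or lies in the image of $V$. So it is abelian.

Suppose that $g,g'\in D$ are conjugate in $W$. After replacing $g'$ by a $D$-conjugate, they are conjugate under the image of $V$. Then $(*)$ applies, and they are conjugate in $G_v$. Hence $\varphi_v$ is the restriction to $D$ of some $\varphi\in C(W)$. By Lemma \ref{comp} and \eqref{sum} for $U$,
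\[ t_{f,v}(\varphi_v)=t_{f|U,w}(\varphi_v)\equiv t_{f|U}(\varphi)\equiv0\mod\fo.\qedhere \]
\end{proof}

\section{\sc The bound is attained}

We prove part 2 of Theorem A. Let $d=d_v=l^m$ with $m\ge2$, and write $e_v=l^{a+1}$ and $q=q_v$. Let $\tau$ generate an inertia group above $v$ in $\cG$. Then $\tau$ is conjugate to $\tau^q$, and $z=\tau^{l^a}$ has order $l$ in $G$. Our system will be
\[ f(\chi)=\exp\frac{\chi(z)-\chi(1)}{l}. \]

Let $o(n)$ be the order of $q$ modulo $l^n$. For $n\ge1$ we have
\begin{equation}\label{ord}
l^{\,n+m-a-1}\le o(n)\le l^{\,n-1}.
\end{equation}
Indeed, $o(1)=1$ and $o(a+1)=l^m$. Also $o(n+1)\le l\,o(n)$ always, with equality for $n\ge a+1$ because $m\ge2$. In particular $a\ge m$.

Let $U\le\cG$ be open and let $B$ be a finite abelian quotient of $U$. Let $\theta(g)\in\Z_l[B]$ be the trace of $g$ on the representation induced from $U\to B\subset\Z_l[B]^\times$.

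\begin{lemma}
We have $\theta(z)-\theta(1)=l^mx$, with $x$ in the radical of $\Z_l[B]$.
\end{lemma}

\begin{proof}
Consider a cycle of $\tau$ on $\cG/U$, of length $l^i$, through $sU$. Let $b\in B$ be the image of $s^{-1}\tau^{l^i}s$. The cycle contributes $-l^i$ to $\theta(z)-\theta(1)$ if $i>a$, and $l^i(b^{l^{a-i}}-1)$ if $i\le a$. So the augmentation of $\theta(z)-\theta(1)$ is divisible by $l^{a+1}$, hence by $l^{m+1}$. It remains to treat the cycles with $i\le a$ for which $b$ has order $l^r>l^{a-i}$.

As $\tau$ is conjugate to $\tau^q$, the multiset of pairs $(i,b)$ is stable under $b\mapsto b^q$. The orbit of $b$ has $o(r)$ elements, and that of $b^{l^{a-i}}$ has $o(r-a+i)$. So the contribution of the orbit of $(i,b)$ is divisible by $l^io(r)/o(r-a+i)$. By \eqref{ord} this power of $l$ is at least $l^m$.
\end{proof}

Thus $f_U=\exp(l^{m-1}x)$ converges, also for $l=2$, and lies in $1+l^{m-1}\Z_l[B]$. Since irreducible characters are monomial, $f$ is well defined, and it is an abelian system with these $f_U$. The two sides of (C) differ by $l^{m-1}$ times a $Q$-invariant element. This is a trace when $|Q|\le l^{m-1}$, so $f$ satisfies $(\mathrm C_{d/l})$.

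For $\varphi\in C(G)$ we have $x_f(\psi\varphi)=0$, because $z^l=1$ in $G$. Hence $t_f(\varphi)=(\varphi(z)-\varphi(1))/l$. So $t_f$ is not integral on $G$, and by Fact 1 the system $f$ is not a determinant on $G$. \qed

\medskip\noindent{\sc Remark.} The construction uses only that $\tau$ is conjugate to $\tau^q$. For odd $l$ it therefore also works inside the group of $K=\Q(\mu_{l^3},l^{1/l^3})$ over $k=\Q(\mu_l)$, with $q=1+l$. It gives a system on this finite group that satisfies $(\mathrm C_l)$ and is not a determinant, although $d(K/k)=l$. So Theorem A does need the system to be defined beyond $G$.

\section{\sc Appendix}

We first return to the setting of [RW]. There $l$ is odd, and $K/k$ is a totally real pro-$l$ extension, finite over the cyclotomic $\Z_l$-extension $k_\infty$, with $\mu=0$. Let $G$ be its group and $\Gamma_k=\Gal(k_\infty/k)$. The Iwasawa $L$-function $L_{K/k}$ is formed with a set $S$ containing the ramified primes. It has a logarithmic pseudomeasure $t_{K/k}$. The $e_v$ with $v\nmid l$ are finite, so $d(K/k)$ is defined.

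\begin{corollary}
In the theorem of {\rm[RW, \S3]}, the hypothesis $t_{K/k}\in T(\Lambda_\wedge G)$ follows from the existence of Serre's pseudomeasures alone if all $d_v$ equal $1$. In general it follows from the congruences $(\mathrm C_{d(K/k)})$ between Serre's pseudomeasures for the $l$-extensions of $k$.
\end{corollary}

\begin{proof}
Take $\fo=\Lambda_\wedge\Gamma_k$, and write $\bar g$ for the image of $g$ in $\Gamma_k$. For a finite quotient $P$ of $\cG$, enlarge $S$ by the primes ramified in $P$. Then the Iwasawa $L$-function is an abelian system on $P$. Indeed, $f_U$ is the image of Serre's pseudomeasure under $g\mapsto\bar g\cdot g$, and it is a unit because $\mu=0$ persists in $l$-extensions.

Adding an unramified prime $v$ to $S$ multiplies the system by the determinant of the unit $1-q_v^{-1}\overline{\mathrm{Fr}}_v\mathrm{Fr}_v$ [RW, \S5]. Since units lift, we can adjust these systems by determinants along a cofinal chain of quotients $P$, and so obtain an abelian system $f$ on $\cG$. The adjustment affects neither (C) nor integrality.

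By Theorem B, or by Theorem A and Fact 1, $t_f$ is integral on $G/\Gamma$ for a central open $\Gamma\simeq\Z_l$. By [RW, Proposition 2.3] and the remark following it, this means $t_{K/k}\in T(\Lambda_\wedge G)$.
\end{proof}

For $d(K/k)=l$ the congruences required here are exactly those proved in [RWc].

We now allow any finite Galois extension $K/k$, with group $G$. Let $d_v$ be the $l$-part of the order of $q_v$ modulo the $l$-part of $e_v$, and define $d(K/k)$ as before. Let $G_k$ be the absolute Galois group of $k$. Say that a finite group has \emph{type $d$} if it has an abelian normal subgroup with cyclic quotient of order dividing $d$.

\begin{theorem}
Let $f:R(G_k)\to\mathbb C_l^\times$ be a homomorphism. Suppose that it yields an element of $\Det\Z_l[W]^\times$ on every finite subquotient $W=\Gal(L/F)$ of type $d(K/k)$, with $F/k$ finite. Then it yields an element of $\Det\Z_l[G]^\times$ on $G$.
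\end{theorem}

\begin{proof}
By the abelian cases and Brauer induction, $f$ is Galois equivariant and its values are algebraic units over $\Z_l$. Let $\fo$ be an unramified extension of $\Z_l$ containing the $|G|$-th roots of unity of order prime to $l$. Taylor's fixed point theorem [Ty, Chapter 8] says that the Galois invariants of $\Det\fo[G]^\times$ are $\Det\Z_l[G]^\times$. So it suffices to prove $f\in\Det\fo[G]^\times$.

Let $E=C\times P=\Gal(K/F)$ be a subgroup of $G$, with $C$ cyclic of order prime to $l$ and $P$ an $l$-group. Let $\eta$ be a character of $C$. Then $\chi\mapsto f(\ind(\eta\chi))$ is an abelian system on $\Gal(F(l)/F)$. It satisfies $(\mathrm C_{d(K/k)})$ by Lemma \ref{wall}, because a direct factor $C$ does not change the type of a group. As $d(K^C/F)\le d(K/k)$, Theorem A shows that it is a determinant on $P$. Since $\fo[E]=\prod_\eta\fo[P]$, we get $f|E\in\Det\fo[E]^\times$.

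By the Witt--Berman theorem [Se, \S12.6] there is a relation $r\cdot1=\sum_E\ind_E^Ga_E$ with $l\nmid r$. Here $E$ runs over subgroups of the above form, and the $a_E$ are virtual characters of $\fo[E]$-lattices. Thus $f(\chi)^r=\prod_E(f|E)(a_E\cdot\chi|E)$. Tensoring with lattices and induction both act on $K_1$, so $f^r\in\Det\fo[G]^\times$.

Finally, reduce $f$ modulo the maximal ideal. The reduction kills $\ind(\chi-\chi')$ for congruent linear characters $\chi,\chi'$ of a subgroup. These elements generate the kernel of the decomposition map [De, 1.8]. Also $\fo[G]^\times$ maps onto the units of the split semisimple algebra $\fo[G]/\mathrm{rad}$. So, after division by a determinant, all values of $f$ on $R(G)$ are $1$-units. The determinants form an open subgroup of the equivariant homomorphisms, so $f^{l^j}\in\Det\fo[G]^\times$ for large $j$. As $l\nmid r$, the theorem follows.
\end{proof}

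\begin{corollary}
Let $M$ be a motive over $k$ for which the invariants of Burns and Flach {\rm[BF]} are defined for all Galois extensions $L/F$ of number fields containing $k$. Suppose that the $l$-part of the equivariant Tamagawa number conjecture for $M$ holds whenever $\Gal(L/F)$ has type $d(K/k)$. Then it holds for $K/k$.
\end{corollary}

\begin{proof}
For a group $W=\Gal(L/F)$, the $l$-part of the invariant lies in $\mathrm{Hom}(R(W),\mathbb C_l^\times)/\Det\Z_l[W]^\times$, and the conjecture asserts its vanishing. These classes are compatible with passage to subgroups and quotients [BF, \S4]. Adjusting representatives along a cofinal chain gives one homomorphism $f$ on $R(G_k)$, and Theorem C applies.
\end{proof}

In particular, for all $K/k$ unramified outside $l\infty$, the conjecture reduces to Galois groups with an abelian normal subgroup of index $1$ or $l$.

\section*{\sc References}
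\small
\begin{description}
\item[{[AT]}] Artin, E.\ and Tate, J., \emph{Class Field Theory.} Benjamin (1968)
\item[{[BF]}] Burns, D.\ and Flach, M., \emph{Tamagawa numbers for motives with (non-commutative) coefficients.} Doc.\ Math.\ {\bf 6} (2001), 501--570
\item[{[Bo]}] Bouganis, Th., \emph{Non-abelian $p$-adic $L$-functions and Eisenstein series of unitary groups; the CM method.} arXiv:1107.1377
\item[{[De]}] Deligne, P., \emph{Les constantes des \'equations fonctionnelles des fonctions $L$.} Springer Lecture Notes in Math.\ {\bf 349} (1973), 501--597
\item[{[DKS]}] Dasgupta, S., Kakde, M.\ and Silliman, J., \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field.} arXiv:2312.09849
\item[{[FK]}] Fukaya, T.\ and Kato, K., \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory.} AMS Translations, Series 2, {\bf 219} (2006), 1--86
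\item[{[JN]}] Johnston, H.\ and Nickel, A., \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications.} arXiv:2010.03186
\item[{[Ka]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally real fields.} Invent.\ Math.\ {\bf 193} (2013), 539--626
\item[{[Kt]}] Kato, K., \emph{$K_1$ of some non-commutative completed group rings.} $K$-Theory {\bf 34} (2005), 99--140
\item[{[NSW]}] Neukirch, J., Schmidt, A.\ and Wingberg, K., \emph{Cohomology of Number Fields.} 2nd edition, Springer (2008)
\item[{[Ol]}] Oliver, R., \emph{Whitehead Groups of Finite Groups.} LMS Lecture Note Series {\bf 132} (1988)
\item[{[RW]}] Ritter, J.\ and Weiss, A., \emph{Non-abelian pseudomeasures and congruences between abelian Iwasawa $L$-functions.} Pure Appl.\ Math.\ Q.\ {\bf 4} (2008), 1085--1106
\item[{[RW3]}] Ritter, J.\ and Weiss, A., \emph{Toward equivariant Iwasawa theory, III.} Math.\ Ann.\ {\bf 336} (2006), 27--49
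\item[{[RWc]}] Ritter, J.\ and Weiss, A., \emph{Congruences between abelian pseudomeasures.} Math.\ Res.\ Lett.\ {\bf 15} (2008), 715--725
\item[{[RWm]}] Ritter, J.\ and Weiss, A., \emph{On the ``main conjecture'' of equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ {\bf 24} (2011), 1015--1050
\item[{[Se]}] Serre, J.-P., \emph{Linear Representations of Finite Groups.} Springer (1977)
\item[{[Ty]}] Taylor, M.J., \emph{Classgroups of Group Rings.} LMS Lecture Note Series {\bf 91} (1984)
\end{description}

\end{document}
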